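\documentclass[aps,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,physics}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\TC}{\mathcal B_1}

\begin{document}

\title{Asymptotic states of quantum channels generated from functions on discrete and continuous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function on a finite set, with a partition into subsets on which it is one-to-one, generates a quantum channel. Quillen and Skerrett showed that its nonzero eigenvalues are roots of unity. We extend the construction to measure spaces and find the long-time behavior of every state for all functions on countable sets, all nonsingular piecewise monotone interval maps, and all nonsingular maps with a generating partition. Eigenvalues of modulus one remain roots of unity. The asymptotic subspace consists of operators on periodic points that share an itinerary, together with one state for each weak Bernoulli component of the classical dynamics. Everything else tends weakly to zero. The channel of the untruncated logistic map has a stationary state exactly when the map has an invariant probability density, and at parameter 4 it drives every input to one pure state. For finite sets we obtain the eigenvalue multiplicities and the exact number of iterations needed to reach an end state.
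\end{abstract}

\maketitle

\section{Introduction}

Resetting a register allows a quantum computer to iterate a non-invertible function. Quillen and Skerrett \cite{QS} describe this operation with the Kraus operators
\begin{equation}
K_j=\sum_{x\in S_j}\ket{f(x)}\!\bra{x}, \label{eqn:fin}
\end{equation}
where the sets $S_j$ partition a finite set and $f$ is one-to-one on each of them. Their main theorem is that every eigenvalue of the channel is zero or a root of unity. They ask whether the construction extends to infinite systems, and argue heuristically that the channel of the untruncated logistic map would be largely classical.

The asymptotics of finite dimensional channels are well understood \cite{WPG,Albert}. In infinite dimensions, Carbone and Pautrat \cite{CP} describe the structure of the set of stationary states. Carbone and Jen\v{c}ov\'a \cite{CJ}, building on work by Groh, describe cycles under the assumption of a faithful stationary state. These results do not decide whether a given channel has a stationary state. The channels considered here may have none, or only one that is not faithful.

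Two other lines of work are close to ours. For maps with full branches, our Kraus operators give a representation of a Cuntz algebra \cite{DJ}, and the pure invariant states of the associated endomorphisms were characterized in \cite{BJP}. Quantum models of stochastic processes store square roots of conditional probabilities \cite{Gu}. For processes presented by an $\varepsilon$-machine, Yang et al.\ \cite{Yang} relate ergodicity to nondegeneracy of a transfer matrix. The state in our equation \ref{eqn:rhonu} has the form of their memory state. We determine when such a state exists on the Hilbert space of the map, and which inputs it attracts.

\subsection{Contributions}

Theorem \ref{th:stat} is a necessary and sufficient condition, valid for every nonsingular map and every admissible partition, for an invariant density to be the diagonal of a stationary state.

Theorem \ref{th:main} is the main result. It gives the asymptotic subspace and the limiting behavior of every input for a class containing all the channels of \cite{QS} and the infinite systems listed in the abstract. No stationary state, smoothness or Markov property is assumed. The root-of-unity theorem extends to this whole class.

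Theorem \ref{th:fin} sharpens the finite result and corrects the settling time stated in \cite{QS}. Theorem \ref{th:log} treats the logistic channel at every parameter value.

\subsection{Notation, definitions and conventions}

We take a standard Borel space $X$ with a $\sigma$-finite measure $m$. The map $f:X\to X$ is Borel and \emph{nonsingular}, meaning that preimages of null sets are null. Sets are identified up to null sets, and a null set is discarded together with all its iterated preimages. We use without comment that injective Borel maps send Borel sets to Borel sets \cite{Kechris}.

The Hilbert space is $L^2(X,m)$. Bounded functions, such as indicators $1_E$, act by multiplication. The trace-class operators on $L^2(E)$ are denoted $\TC(E)$, and a \emph{state} is a density operator. \emph{Weak} convergence of operators means convergence of all matrix elements. The \emph{asymptotic subspace} of a channel is the trace-norm closed span of its trace-class eigenvectors with eigenvalues of modulus one.

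The \emph{diagonal} $d_R\in L^1$ of $R\in\TC(X)$ and the transfer operator $L$ are defined by
\[
\tr(aR)=\int a\,d_R\,dm,\qquad \int a\,Lu\,dm=\int (a\circ f)\,u\,dm
\]
for bounded $a$. Thus $\|d_R\|_1\le\|R\|_1$. An invariant probability $\nu=hm$ is \emph{exact} if $\|L^nu-h\|_1\to0$ for every probability density $u$ supported on $\{h>0\}$.

\section{Quantum channels constructed from functions on measure spaces}

\subsection{A definition that includes the Jacobian}

\begin{definition}\label{def:chan}
Let $\{S_j\}$ be a finite or countable Borel partition of $X$ such that $f$ is one-to-one on each $S_j$. Let $\phi_j$ be the inverse of $f|_{S_j}$, and let $J_j$ be the density of $f_*(m|_{S_j})$ with respect to $m$. Put
\begin{equation}
K_j\psi=\sqrt{J_j}\;\psi\circ\phi_j,\qquad \E(R)=\sum_jK_jRK_j^\dagger,
\end{equation}
with $K_j\psi=0$ outside $f(S_j)$.
\end{definition}

A change of variables gives $|K_j\psi|^2=L(1_{S_j}|\psi|^2)$. Hence $K_j^\dagger K_j=1_{S_j}$, and $\E$ is a channel. Counting measure gives equation \ref{eqn:fin}. On an interval, $K_j=\int_{S_j}dx\,|f'(x)|^{1/2}\ket{f(x)}\!\bra{x}$. The factor $|f'|^{1/2}$, absent from the formal expression in \cite{QS}, is needed to preserve the trace.

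The \emph{label} $\ell(x)$ is the index $j$ with $x\in S_j$, and the \emph{itinerary} of $x$ is $(\ell(f^tx))_{t\ge0}$. A \emph{fiber} is the set of points with a given itinerary. The partition is \emph{generating} if itineraries separate points outside a null set.

For a word $w=w_0\cdots w_{t-1}$, let $S_w$ be the set of points whose itinerary begins with $w$, and let $K_w=K_{w_{t-1}}\cdots K_{w_0}$. Induction gives
\begin{equation}
|K_w\psi|^2=L^t(1_{S_w}|\psi|^2),\quad K_w^\dagger K_w=1_{S_w},\quad aK_w=K_w(a\circ f^t),\quad d_{\E^tR}=L^td_R. \label{eqn:rel}
\end{equation}
So $\E^t$ is the channel generated by $f^t$ and the sets $S_w$, with densities $J_w=L^t1_{S_w}$. If $E=f^{-1}E$, then $1_E$ commutes with each $K_j$.

\subsection{Examples}\label{sec:ex}

For $f(x)=4x(1-x)$ we split $[0,1]$ at $1/2$. The density $h(x)=1/(\pi\sqrt{x(1-x)})$ satisfies $h(f(x))|f'(x)|=2h(x)$. Therefore
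\begin{equation}
K_0\sqrt h=K_1\sqrt h=\sqrt{h/2}, \label{eqn:four}
\end{equation}
and $\ket*{\sqrt h}\!\bra*{\sqrt h}$ is stationary. This state does not come from a periodic orbit, so infinite systems need a second source of asymptotic states.

For an irrational rotation $x\mapsto x+\alpha \bmod 1$ with the one-set partition, the channel is unitary and has the eigenvalue $e^{2\pi i\alpha}$. A root-of-unity theorem therefore needs a hypothesis.

Let $Y$ be the set of eventually periodic points. Call a Borel set \emph{transient} if each orbit visits it finitely often.

\begin{definition}
The pair $(f,\{S_j\})$ is \emph{tame} if, up to a null set, $X\setminus Y$ is the union of countably many transient sets and a set $G=f^{-1}G$ on which itineraries separate points.
\end{definition}

The following systems are tame.
\begin{enumerate}
\item \emph{Any function on a finite or countable set, with any admissible partition.} Each point outside $Y$ is transient.
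\item \emph{Any map with a generating partition.} Take $G=X\setminus Y$.
\item \emph{Any interval map for which the $S_j$ are intervals of strict monotonicity.} This is checked in appendix \ref{ap:int}.
\end{enumerate}

\subsection{Properties of the channels}\label{sec:props}

Let $\nu=hm$ be an invariant probability. Its natural extension is a stationary sequence $(x_t)_{t\in\mathbb Z}$ with $x_{t+1}=f(x_t)$ and $x_0$ of law $\nu$. The \emph{past record} is $\xi=(\ldots,\ell(x_{-2}),\ell(x_{-1}))$, which is the information removed by the resets. We write $\nu_\xi$ for the conditional law of $x_0$ given $\xi$.

\begin{theorem}\label{th:stat}
For any channel of Definition \ref{def:chan}, a probability density $h$ is the diagonal of a stationary state if and only if $\nu=hm$ is invariant and $\nu_\xi\ll m$ almost surely. In that case, with $\nu_\xi=h_\xi m$, one such state is
\begin{equation}
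\rho_\nu=\mathbb E\,\ket*{\sqrt{h_\xi}}\!\bra*{\sqrt{h_\xi}}=\lim_{t\to\infty}\E^t\big(\ket*{\sqrt h}\!\bra*{\sqrt h}\big), \label{eqn:rhonu}
\end{equation}
where the limit is in trace norm.
\end{theorem}

For any probability $\nu$ on $X$, put
\[
\beta_\nu(n)=\sup_{s,t}\sum_{|u|=s,\,|v|=t}\big|\nu(S_u\cap f^{-(s+n)}S_v)-\nu(S_u)\,\nu(f^{-(s+n)}S_v)\big|.
\]
The condition $\beta_\nu(n)\to0$ is the \emph{weak Bernoulli} property, also known as absolute regularity \cite{VR,FO}. It is unaffected when $f$ is replaced by $f^p$ and letters by words of length $p$.

\begin{definition}
A \emph{weak Bernoulli component} is a probability $\nu=hm$ such that $\nu(Y)=0$, $f^p_*\nu=\nu$ for some $p\ge1$, and $\beta_\nu(n)\to0$. Its \emph{basin} is $B_\nu=\bigcup_{n\ge0}f^{-pn}\{h>0\}$.
\end{definition}

For $x\in Y$, let $x^\circ$ be the periodic point with $f^tx^\circ=f^tx$ for all large $t$. It equals $f^{n!}x$ for large $n$. The map $x\mapsto x^\circ$ is therefore nonsingular, and it is one-to-one on each of the countably many fibers of $Y$. This map and these fibers generate a channel $\PP_Y$ on $\TC(Y)$. Let $C_\omega$ be the set of periodic points with itinerary $\omega$.

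\begin{theorem}\label{th:main}
Let $(f,\{S_j\})$ be tame. There are at most countably many weak Bernoulli components. They have disjoint basins, and $f_*$ permutes them in finite cycles. For each of them, equation \ref{eqn:rhonu} applied to $f^p$ defines a state $\rho_\nu$, and $\E(\rho_\nu)=\rho_{f_*\nu}$. Define
\begin{equation}
\PP(R)=\PP_Y(1_YR1_Y)+\sum_\nu\tr(1_{B_\nu}R)\,\rho_\nu .
\end{equation}
\begin{enumerate}
\item For every trace-class $R$, $\E^t(R)-\E^t(\PP R)\to0$ weakly. The convergence is in trace norm if $R$ is supported on $Y\cup\bigcup_\nu B_\nu$.
\item $\PP$ is a projection that commutes with $\E$. Its range is the asymptotic subspace, and equals
\begin{equation}
\bigoplus_\omega\TC(C_\omega)\ \oplus\ \bigoplus_\nu\mathbb C\,\rho_\nu , \label{eqn:range}
\end{equation}
with sums convergent in trace norm.
\item Every eigenvalue of $\E$ of modulus one is a root of unity.
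\end{enumerate}
\end{theorem}

The proofs are in appendices \ref{ap:stat} and \ref{ap:main}.

Suppose in particular that $m$ is a non-atomic invariant probability and the partition is generating, so that $Y$ is null. Then \emph{all states converge in trace norm to one state if and only if $m$ is weak Bernoulli}. Indeed, by Theorem \ref{th:main} such convergence means that there is a single component and its basin is $X$. That component must be $m$, because a state with diagonal $1$ keeps this diagonal.

Classical mixing is not sufficient. Smorodinsky \cite{Smor} constructed a discrete stationary process with trivial tail that is not weak Bernoulli. Its one-sided shift is exact, so every probability density converges. Nevertheless, every state of its channel tends weakly to zero.

The restriction to modulus one in part 3 is necessary. For $f(x)=4x(1-x)$ we have $K_iK_j^\dagger=\delta_{ij}I$. The map $\mathcal S(R)=K_0^\dagger RK_0$ is an isometry with $\E\mathcal S=\mathrm{id}$. For any state $\rho$, the nonzero operator $R_0=K_0^\dagger\rho K_1$ satisfies $\E(R_0)=0$. Thus $(1-z\mathcal S)^{-1}R_0$ is an eigenvector with eigenvalue $z$ for every $|z|<1$.

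\section{Iterating particular functions}

\subsection{Functions on finite sets}

Let $|X|=N$, with counting measure and $n_K$ nonempty sets $S_j$. Let $k_c$ be the largest number of steps that an orbit needs to enter a cycle. Let $k_s$ be the least $t$ for which the first $t$ labels always determine the itinerary.

\begin{theorem}\label{th:fin}
The nonzero eigenvalues, with multiplicity, are given by
\[
\det(1-z\E)=\prod_{(\gamma,\gamma')}\big(1-z^{\mathrm{lcm}(|\gamma|,|\gamma'|)}\big)^{\gcd(|\gamma|,|\gamma'|)/r}.
\]
The product is over ordered pairs of cycles that share an itinerary, including $\gamma=\gamma'$, and $r$ is the least period of that itinerary. The least $t$ with $\E^t=\E^t\PP$, which is the size of the largest Jordan block at zero, is $\max(k_c,k_s)$. Moreover $k_s\le N-n_K+1$, and equality is attained for all $2\le n_K\le N$.
\end{theorem}

\begin{proof}
Here $X=Y$. The operator $\E^t(\ket x\!\bra y)$ is $\ket{f^tx}\!\bra{f^ty}$ if the first $t$ labels of $x$ and $y$ agree, and zero otherwise. The operator $\E^t\PP(\ket x\!\bra y)$ is $\ket{f^tx^\circ}\!\bra{f^ty^\circ}$ if the itineraries agree, and zero otherwise. These coincide for all $x,y$ exactly when $t\ge\max(k_c,k_s)$.

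So $\E$ is nilpotent on $\ker\PP$, and it permutes the matrix units spanning the range of $\PP$. A pair $(\gamma,\gamma')$ supplies $r(|\gamma|/r)(|\gamma'|/r)$ of these, in orbits of length $\mathrm{lcm}(|\gamma|,|\gamma'|)$. This gives the product.

The bound is Moore's argument \cite{Moore}. If $t$ labels determine the next label, they determine all later ones. The number of nonempty $S_w$ with $|w|=t$ thus increases strictly until $t=k_s$. It is $n_K$ at $t=1$ and never exceeds $N$.

For equality, take $f(x)=x+1\bmod N$, with $S_0=\{0,\ldots,N-n_K\}$ and all other sets singletons. The points $0$ and $1$ share exactly their first $N-n_K$ labels.
\end{proof}

In \cite{QS} the settling time is stated to be $k_c$. The last example has $k_c=0$, and for $n_K=2$ its settling time is $N-1$.

\subsection{The untruncated logistic map}

\begin{theorem}\label{th:log}
Let $f(x)=\mu x(1-x)$ with $0<\mu\le4$. Take Lebesgue measure, $S_0=[0,1/2)$ and $S_1=[1/2,1]$.
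\begin{enumerate}
\item If $f$ has an invariant probability density, there are $p\ge1$, a partition $\{B_k\}$ of $[0,1]$ and states $\rho_k$, indexed by $k\in\mathbb Z_p$, such that for every state $\rho$
\[
\Big\|\E^t(\rho)-\sum_k\tr(1_{B_k}\rho)\,\rho_{k+t}\Big\|_1\to0 .
\]
The eigenvalues of modulus one are exactly the $p$th roots of unity, and each is simple.
\item Otherwise every state tends weakly to zero, and there is no eigenvalue of modulus one.
\item For $\mu=4$, every state converges in trace norm to the pure state with wave function $\pi^{-1/2}[x(1-x)]^{-1/4}$.
\end{enumerate}
\end{theorem}

The proof is in appendix \ref{ap:int}. The first case occurs for a set of parameters of positive measure \cite{Jakobson}. The second includes all parameters with an attracting cycle. There the diagonal concentrates on finitely many points, which support no density operator.

\subsection{The Euclidean algorithm}

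On integer pairs $a>b\ge0$, let $f(a,b)=(b,a\bmod b)$, with $(a,0)$ fixed. We partition by the quotient $\lfloor a/b\rfloor$, with one more set for $b=0$. The itinerary records the continued fraction of $a/b$, so the fibers are the rays $\{(ka,kb)\}$ with $a,b$ coprime. Hence $\PP$ takes the pure state $\sum_kc_k\ket{ka,kb}$ to $\sum_kc_k\ket{k,0}$. Superpositions of the greatest common divisor survive, whereas the implementation in \cite{QS} dephases them.

The continuous version is the Gauss map $x\mapsto1/x\bmod1$, partitioned by $\lfloor1/x\rfloor$. It is exact for the density $1/[(1+x)\ln2]$. With $y=[0;\ell(x_{-1}),\ell(x_{-2}),\ldots]$, the pair $(x_0,y)$ has density $1/[(1+xy)^2\ln2]$ on the unit square \cite{IK}. So $h_\xi(x)=(1+y)/(1+xy)^2$. By Lemma \ref{lem:wb} below and Theorem \ref{th:main}, every state converges in trace norm to the state with kernel
\[
\rho_\nu(x,x')=\frac1{\ln2}\int_0^1\frac{dy}{(1+xy)(1+x'y)}=\frac{\log_2(1+x)-\log_2(1+x')}{x-x'} .
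\]
On the diagonal this is the Gauss--Kuzmin limit.

\section{Summary and Discussion}

For a tame function-generated channel, asymptotic states have two sources: periodic points and weak Bernoulli components. Only the first is present on a finite set. Eigenvalues of modulus one from either source are roots of unity.

With a generating partition the channel forgets the off-diagonal part of its input (Lemma \ref{lem:forget}). In this sense the classical behavior anticipated in \cite{QS} does occur. The output can still be coherent, because the map stretches each small piece of a wave function over a large region. At $\mu=4$ this makes the limit pure.

We have not obtained convergence rates for infinite systems, and we do not claim that the truncated logistic channels converge to the untruncated one. For systems that are not tame, Theorem \ref{th:stat} still holds, but the full asymptotic subspace is not determined here.

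\appendix

\section{Existence of stationary states}\label{ap:stat}

\begin{proof}[Proof of Theorem \ref{th:stat}]
By equation \ref{eqn:rel}, the diagonal of a stationary state is invariant. So let $\nu=hm$ be invariant, and let $\xi_t$ be the word formed by the last $t$ letters of $\xi$. The event $\xi_t=w$ has probability $\nu(S_w)$. Conditionally on it, $x_0$ has density
\[
h_w=L^t(1_{S_w}h)/\nu(S_w).
\]

Suppose that $\nu_\xi=h_\xi m$ almost surely. Since $K_w\sqrt h=\sqrt{\nu(S_w)h_w}$,
\[
\E^t\big(\ket*{\sqrt h}\!\bra*{\sqrt h}\big)=\mathbb E\,\ket*{\sqrt{h_{\xi_t}}}\!\bra*{\sqrt{h_{\xi_t}}}.
\]
We have $h_{\xi_t}=\mathbb E(h_\xi\mid\xi_t)$, so $\mathbb E\|h_{\xi_t}-h_\xi\|_1\to0$ by martingale convergence. For probability densities $u$ and $v$,
\[
\big\|\ket*{\sqrt u}\!\bra*{\sqrt u}-\ket*{\sqrt v}\!\bra*{\sqrt v}\big\|_1\le2\|\sqrt u-\sqrt v\|_2\le2\|u-v\|_1^{1/2}.
\]
This proves equation \ref{eqn:rhonu}. The limit is stationary and has diagonal $\mathbb E h_\xi=h$.

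Conversely, let $\rho$ be stationary with diagonal $h$. The state $\rho_w=K_w\rho K_w^\dagger/\nu(S_w)$ has diagonal $h_w$. As $K_{jw}=K_wK_j$, stationarity gives
\[
\sum_j\nu(S_{jw})\rho_{jw}=\nu(S_w)\rho_w .
\]
The matrix elements of $\rho_{\xi_t}$ in a countable orthonormal basis are therefore bounded martingales. Almost surely, $\rho_{\xi_t}$ converges weakly to some $\rho_\xi\ge0$ with $\tr\rho_\xi\le1$. The expected matrix elements of $\rho_\xi$ are those of $\rho$. Thus $\mathbb E\tr\rho_\xi=1$, and $\rho_\xi$ is almost surely a state.

A sequence of states that converges weakly to a state converges in trace norm \cite{DA}. Hence $h_{\xi_t}\to d_{\rho_\xi}$ in $L^1$ almost surely. Also $\int_Eh_{\xi_t}dm\to\nu_\xi(E)$ almost surely, for each $E$ in a countable generating algebra. So $\nu_\xi=d_{\rho_\xi}m$.
\end{proof}

The next lemma is a version of the classical relation between absolute regularity and absolute continuity of the joint law of past and future \cite{VR,Berbee}. We include a proof.

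\begin{lemma}\label{lem:wb}
Let the partition be generating and let $\nu=hm$ be an invariant probability. Then $\beta_\nu(n)\to0$ if and only if $\nu$ is exact and $\nu_\xi\ll m$ almost surely.
\end{lemma}

\begin{proof}
Finite words generate the Borel sets of both coordinates of $(\xi,x_n)$. So $\beta_\nu(n)$ is the total variation norm of $\mathrm{Law}(\xi,x_n)-\mathrm{Law}(\xi)\otimes\nu$. If $\nu_\xi=h_\xi m$, this equals $\mathbb E\|L^nh_\xi-h\|_1$. When $\nu$ is exact it tends to zero by dominated convergence.

Now let $\beta_\nu(n)\to0$. We have $\|L^{|w|+n}(1_{S_w}h)-\nu(S_w)h\|_1\le\beta_\nu(n)$. The functions $1_{S_w}h$ span a dense subspace of $L^1(\{h>0\})$, so $\nu$ is exact.

For absolute continuity, fix $n$ and put $X_n=\bigcup_{|w|=n}\{x\in S_w:J_w(f^nx)>0\}$. For $E\subset S_w$ we have $m(E)=\int_{f^nE}J_w\,dm$. It follows that $X_n$ has null complement and that $f^n$ maps null Borel subsets of $X_n$ to null sets.

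Let $Z$ be a Borel set that is null for $\mathrm{Law}(\xi)\otimes m$. By Fubini's theorem, so is the Borel set
\[
Z_n=\{(\xi,f^nx):(\xi,x)\in Z,\ x\in X_n\}.
\]
Therefore $\mathbb P[(\xi,x_0)\in Z]\le\mathbb P[(\xi,x_n)\in Z_n]\le\beta_\nu(n)$. Letting $n\to\infty$ gives $\mathrm{Law}(\xi,x_0)\ll\mathrm{Law}(\xi)\otimes m$, as required.
\end{proof}

\section{The asymptotic subspace of a tame channel}\label{ap:main}

This appendix proves Theorem \ref{th:main}.

\subsection{Off-diagonal terms}

The following lemma uses a duality argument of the kind found in \cite{Lin,CJ}.

\begin{lemma}\label{lem:forget}
Let $R\in\TC(X)$.

(a) If $E$ lies in the $\sigma$-algebra generated by the $S_w$, then $\|\E^t(1_ER1_{X\setminus E})\|_1\to0$.

(b) If the partition is generating, then $\lim_t\|\E^tR\|_1=\lim_t\|L^td_R\|_1$.
\end{lemma}

\begin{proof}
The norms $\|\E^tR\|_1$ are nonincreasing. Choose contractions $V_t$ with $\tr(V_t\E^tR)=\|\E^tR\|_1$. The contraction $Q_t=\sum_{|w|=t}K_w^\dagger V_tK_w$ commutes with $1_{S_u}$ whenever $|u|\le t$. A weak-$*$ cluster point $Q$ thus commutes with $1_E$ for every $E$ as in (a), and
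\[
\lim_t\|\E^tR\|_1=\tr(QR).
\]
Applying this to $1_ER1_{X\setminus E}$ proves (a).

In case (b), $Q$ commutes with all multiplication operators, so it is multiplication by a function of modulus at most one. Hence $\lim_t\|\E^tR\|_1\le\|d_R\|_1$. Replacing $R$ by $\E^sR$ gives
\[
\lim_t\|\E^tR\|_1\le\|L^sd_R\|_1\le\|\E^sR\|_1 .
\]
Now let $s\to\infty$.
\end{proof}

Let $\tilde Y\supset Y$ be the set of points with eventually periodic itinerary. The invariant set $G\cap\tilde Y$ is countable, and each of its points is transient, so we remove it from $G$. Then $X$ is the disjoint union of invariant sets $Y$, $G$ and $D$, where $D$ is a countable union of transient sets.

Lemma \ref{lem:forget}(a) with $E=\tilde Y$ shows that cross terms between $Y$ and $G$ decay in trace norm. The same lemma for the system restricted to $G$ handles cross terms between any two disjoint Borel subsets of $G$.

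\subsection{Eventually periodic points}

The sets $Y_n=\{x:f^{n!}x=f^{2\,n!}x\}$ increase to $Y$. On $Y_n$ the first $2\,n!$ labels determine the itinerary, and $x^\circ=f^{k\,n!}x$ for all $k\ge1$. Consequently
\[
\PP_YR=\E^{k\,n!}R\qquad(R\in\TC(Y_n),\ k\ge2).
\]
For such $R$, the operator $\PP_YR$ is fixed by $\E^{n!}$, and $\E^t(R-\PP_YR)=0$ for $t\ge2\,n!$.

These $R$ are dense in $\TC(Y)$, and all maps involved are contractions. For every $R\in\TC(Y)$ we obtain
\[
\PP_YR=\lim_n\E^{n!}R,\qquad \|\E^t(R-\PP_YR)\|_1\to0 .
\]
In particular $\PP_Y$ commutes with $\E$. The map $x\mapsto x^\circ$ sends each fiber of $Y$ into one $C_\omega$, and it fixes each $C_\omega$ pointwise. So $\PP_Y$ is a projection onto $\bigoplus_\omega\TC(C_\omega)$.

\subsection{Weak Bernoulli components}

By Poincar\'e recurrence, an $f^p$-invariant probability gives zero mass to transient sets. All components are therefore carried by $G$, and we restrict the system to $G$.

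Let $\mathcal T$ be the tail $\sigma$-algebra, consisting of the sets that are Borel preimages under every $f^t$. We use Lin's criterion \cite{Lin} in the following form. A set $T\in\mathcal T$ of positive measure is an atom of $\mathcal T$ if and only if
\begin{equation}
\|L^tu\|_1\to0\quad\text{for all } u\in L^1(T) \text{ with } \textstyle\int u\,dm=0. \label{eqn:lin}
\end{equation}
To see this, replace $m$ by an equivalent probability. Then $\|L^tu\|_1$ is the norm of the conditional expectation of $u$ given $f^t$. By the reverse martingale theorem it tends to $\|\mathbb E_m(u\mid\mathcal T)\|_1$.

Let $\nu=hm$ be a component with $f^p_*\nu=\nu$. By Lemma \ref{lem:wb} and Theorem \ref{th:stat}, applied to $f^p$, it is exact for $f^p$ and gives a state $\rho_\nu$ fixed by $\E^p$.

The union defining $B_\nu$ is increasing, so $B_\nu=f^{-p}B_\nu\in\mathcal T$. For a probability density $u$ on $B_\nu$, the mass of $L^{pn}u$ outside $\{h>0\}$ tends to zero. Exactness then gives $L^{pn}u\to h$. Thus $B_\nu$ is an atom, and Lemma \ref{lem:forget}(b) gives
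\begin{equation}
\big\|\E^t\big(R-\tr(R)\rho_\nu\big)\big\|_1\to0\qquad(R\in\TC(B_\nu)). \label{eqn:basin}
\end{equation}

Two components with the same basin are equal, as follows by taking $p$ to be a common period in $L^{pn}u\to h$. Distinct atoms are disjoint, so the basins are disjoint and at most countable in number. Equation \ref{eqn:basin} also shows that $\rho_\nu$ does not depend on the choice of $p$.

Since $\beta_{f_*\nu}\le\beta_\nu$, the measure $f_*\nu$ is again a component. Each component is periodic under $f_*$, so $f_*$ permutes them. The inclusions
\[
\{h>0\}\subset f^{-1}\{Lh>0\}\subset f^{-p}\{h>0\}
\]
give $f^{-1}B_{f_*\nu}=B_\nu$. The state $\E\rho_\nu$ is therefore supported on $B_{f_*\nu}$. It is fixed by $\E^p$, so it equals $\rho_{f_*\nu}$ by equation \ref{eqn:basin}.

It follows that $\PP$ commutes with $\E$ and projects onto the space in equation \ref{eqn:range}.

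\subsection{States that escape}

Let $G_0=G\setminus\bigcup_\nu B_\nu$, which is invariant. We show that $\rho_t=\E^t\rho$ tends weakly to zero if the state $\rho$ is supported on $D$ or on $G_0$.

If $E$ is a finite union of transient sets, then $\tr(1_E\rho_t)=\int(1_E\circ f^t)\,d_\rho\,dm\to0$ by dominated convergence. Vectors supported on such sets are dense in $L^2(D)$. This settles $D$.

Now let $\rho$ be supported on $G_0$, and fix $\epsilon>0$. Partition $G_0$ into finitely many tail sets $T_i$, each of which is an atom or satisfies $\tr(1_{T_i}\rho)\le\epsilon$. Cross terms between them decay. For each $t$ we can write $T_i=f^{-t}T_i'$ with the $T_i'$ disjoint. By equation \ref{eqn:rel}, the operators $\E^t(1_{T_i}\rho1_{T_i})$ have orthogonal supports. The pieces of small trace thus contribute at most $\epsilon$ in operator norm altogether. It suffices to treat a state $\rho$ supported on one atom.

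For such a state, the measure $T\mapsto\tr(1_T\rho_t)=\tr(1_{f^{-t}T}\rho)$ on $\mathcal T$ is absolutely continuous and takes only the values $0$ and $1$. So $\rho_t$ is supported on a single atom $A_t\subset G_0$. If the $A_t$ are all distinct, then $\bra\psi\rho_t\ket\psi\le\|1_{A_t}\psi\|^2\to0$ for every $\psi$.

Otherwise $A_s=A_{s+p}$ for some $s$ and some $p\ge1$. Equation \ref{eqn:lin} and Lemma \ref{lem:forget}(b) give $\|\rho_{t+p}-\rho_t\|_1\to0$. In particular $A_{t+p}=A_t$ for large $t$.

Suppose that $\rho_t$ does not tend weakly to zero. Then a subsequence $\rho_{t_k}$, supported on one fixed atom, converges weakly to a nonzero positive trace-class operator $\sigma$. Fatou's lemma gives, for every $\psi$,
\[
\bra\psi\E^p(\sigma)\ket\psi=\sum_{|w|=p}\lim_k\bra\psi K_w\rho_{t_k}K_w^\dagger\ket\psi\le\liminf_k\bra\psi\rho_{t_k+p}\ket\psi=\bra\psi\sigma\ket\psi .
\]
Since the traces of $\E^p\sigma$ and $\sigma$ agree, $\E^p\sigma=\sigma$.

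Let $\nu$ be the diagonal measure of $\sigma/\tr\sigma$. It is $f^p$-invariant, and it is exact for $f^p$ by equation \ref{eqn:lin}. Theorem \ref{th:stat} and Lemma \ref{lem:wb}, applied to $f^p$, show that it is a weak Bernoulli component. But it is carried by $G_0$, which is disjoint from $B_\nu$. This contradiction proves the claim.

\subsection{Convergence and eigenvalues}

Let $X_+=Y\cup\bigcup_\nu B_\nu$. An operator in $\TC(X_+)$ can be approximated in trace norm by operators supported on $Y$ and finitely many basins. Their cross terms decay, and their diagonal blocks were treated above. This proves the trace-norm statement in part 1.

For an arbitrary state $\rho$, recall that $1_D$, $1_{G_0}$ and $1_{X_+}$ commute with the Kraus operators. The preceding subsection therefore gives $\bra\psi\rho_t\ket\psi\to0$ for $\psi$ in $L^2(D)$ or $L^2(G_0)$. By the Cauchy--Schwarz inequality, $\bra\chi\rho_t\ket\psi\to0$ for every $\chi$. Only the block on $X_+$ remains. Linearity completes part 1.

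Suppose that $\E R=\lambda R$ with $|\lambda|=1$ and $\|R\|_1=1$. Then $\lambda^t(R-\PP R)=\E^t(R-\PP R)\to0$ weakly, so $R=\PP R$.

Conversely, the operators $\PP_YR'$ with $R'\in\bigcup_n\TC(Y_n)$, together with the states $\rho_\nu$, span a dense subspace of the range of $\PP$. Each element of this span is fixed by a power of $\E$. A discrete Fourier transform writes it as a sum of eigenvectors whose eigenvalues have modulus one. This proves part 2.

Finally, choose $R''$ and $q\ge1$ with $\E^qR''=R''$ and $\|R-R''\|_1<1/4$. Then $|\lambda^{qk}-1|=\|\E^{qk}R-R\|_1<1/2$ for all $k$. This forces $\lambda^q=1$ and proves part 3. \qed

\section{Interval maps}\label{ap:int}

\subsection{Piecewise monotone maps are tame}

The sets $S_w$ and the fibers are intervals. Only countably many fibers contain more than one point. Let $X_a$ be the union of the fibers of positive measure.

By nonsingularity, $f(X_a)\subset X_a$. The set $f^{-1}X_a$ is a countable union of fibers, so it equals $X_a$ up to a null set. Outside $X_a$ and countably many null fibers, itineraries separate points. We take $G=X\setminus(X_a\cup Y)$, and it remains to cover $X_a\setminus Y$ by countably many transient sets.

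A fiber with a non-periodic itinerary is visited at most once by any orbit. If the itinerary of a fiber $F$ has least period $r$, then $g=f^{2r}$ is an increasing map of $F$ into itself, and its orbits are monotone. For rational $q$, each of the sets
\[
\{x\in F:x<q<g(x)\},\qquad\{x\in F:g(x)<q<x\}
\]
is visited at most once by a $g$-orbit, and so at most twice by an $f$-orbit. These sets cover $F\setminus Y$.

\subsection{Proof of Theorem \ref{th:log}}

We use three published facts about the logistic family.
\begin{enumerate}
\item[(F1)] An attracting cycle, possibly one-sided, attracts almost every point \cite{Guck,dMvS}. In that case there is no invariant probability density.
\item[(F2)] If there is no such cycle, Lebesgue measure is ergodic, and every absolutely continuous invariant probability has positive entropy \cite{BL}.
\item[(F3)] On a closed interval without critical points of $f^t$, the function $|(f^t)'|$ attains its minimum at an endpoint. This is the minimum principle for negative Schwarzian derivative \cite{dMvS}.
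\end{enumerate}

The set $Y$ is countable, hence null. Averaging a component over its cycle gives an invariant probability density. If there is no such density, then $\PP=0$, which proves part 2.

For $\mu=4$, equation \ref{eqn:four} shows that the labels are independent under $hm$. This measure is a component with $p=1$ and basin $[0,1]$, and its state is $\ket*{\sqrt h}\!\bra*{\sqrt h}$. This proves part 3.

For part 1, let $\nu=hm$ be an invariant probability. By (F1) and (F2) it is ergodic and has positive entropy. We show that $\nu_\xi\ll m$ almost surely. Results of this type are due to Ledrappier \cite{Led}. The following argument gives the form that we need.

First, $\nu$ is carried by $G$, so the labels generate modulo $\nu$. The chain rule gives
\[
-\log\nu_\xi(S_{\ell(x_0)\cdots\ell(x_{n-1})})=-\sum_{k=0}^{n-1}\log\mathbb P\big[\ell(x_k)\mid\ell(x_i),\ i<k\big].
\]
By the ergodic and Kolmogorov--Sinai theorems, this quantity divided by $n$ tends almost surely to the entropy. Hence $\nu_\xi(\{x_0\})=0$ almost surely. So almost every $\nu_\xi$ has no atoms.

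Second, consider the probability density $u_w=J_w/m(S_w)$ on the interval $I_w=f^t(\mathrm{int}\,S_w)$, where $|w|=t$. On this interval $J_w\circ f^t=1/|(f^t)'|$. By (F3), for each $y\in I_w$ we have $u_w\ge u_w(y)$ throughout at least one side of $y$ in $I_w$. Since $u_w$ integrates to one,
\begin{equation}
u_w(y)\le1/\mathrm{dist}(y,\partial I_w). \label{eqn:min}
\end{equation}

Third, let $\bar h_t$ be the function obtained by averaging $h$ over each $S_w$ with $|w|=t$. With $h_w$ as in appendix \ref{ap:stat}, a change of variables gives
\[
\mathbb E\|h_{\xi_t}-u_{\xi_t}\|_1=\|h-\bar h_t\|_1=2\int(h-\bar h_t)^+dm .
\]
For $\nu$-almost every $x$, the intervals $S_w$ containing $x$ shrink to $x$. The last integral therefore tends to zero, by Lebesgue differentiation and dominated convergence.

By martingale convergence, $h_{\xi_t}m\to\nu_\xi$ weakly as measures, almost surely. Along a subsequence the same then holds for $u_{\xi_t}m$. Fix such a $\xi$ for which $\nu_\xi$ has no atoms, and let $[a,b]$ be the convex hull of its support.

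For small $\delta>0$, the intervals $I_{\xi_t}$ of the subsequence eventually meet the $\delta$-neighborhoods of both $a$ and $b$. They then contain $[a+\delta,b-\delta]$. Equation \ref{eqn:min} gives $\nu_\xi\le m/\delta$ on $(a+2\delta,b-2\delta)$. As $\delta$ is arbitrary and the endpoints carry no mass, $\nu_\xi\ll m$.

Theorem \ref{th:stat} now supplies a stationary state, so by Theorem \ref{th:main} a component exists. The union of the basins in its cycle is invariant, and it has full measure by (F2). There is thus exactly one cycle of components, of some length $p$. The channel permutes their $p$ linearly independent states cyclically, and part 1 follows from Theorem \ref{th:main}. \qed

\end{document}
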